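\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\wa}{\widehat\alpha}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Accumulation of Waldschmidt Constants\\ in the Plane and in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Waldschmidt constant of a complex fat point scheme with fixed multiplicities need not be constant on any nonempty Zariski open set of supports. This happens for two double points and seven simple points of $\PP^3$. Along the way we determine the pseudoeffective cone of the blow up of $\PP^3$ at nine very general points. The same method shows that sets of $31$ distinct points of $\PP^2$ have infinitely many Waldschmidt constants, and that these have infinitely many limit points.
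\end{abstract}

\section{Introduction}

Most invariants of a finite set of fat points, such as its Hilbert function, take only finitely many values as the points move, and are constant for general points. For an asymptotic invariant, which depends on all symbolic powers at once, semicontinuity gives less: the invariant is constant for {\it very general\/} points, that is, outside a countable union of proper closed subsets. One would like to know whether the countable union is really needed.

We settle this problem for the Waldschmidt constant. Theorem \ref{space} gives fat points in $\PP^3$ for which infinitely many hypersurfaces must be removed, and Theorem \ref{plane} shows that finiteness fails even for reduced points in the plane. Both come from one statement about hyperbolic lattices, Theorem \ref{accum}. To apply it in space we also determine the pseudoeffective cone for nine very general points (Theorem \ref{cone}).

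\subsection{Waldschmidt constants}

The ground field is ${\bf C}$. Let $U$ be the variety of $n$-tuples $p=(p_1,\dots,p_n)$ of distinct points of $\PP^N$, and let $\ell=(\ell_1,\dots,\ell_n)$ be a vector of positive integers. If $\alpha(\ell,p)$ is the least degree of a hypersurface with multiplicity at least $\ell_i$ at each $p_i$, the {\it Waldschmidt constant\/} is
$$\wa(\ell,p)=\inf_{k\ge1}\frac{\alpha(k\ell,p)}{k}.$$
For a finite set $Y$ with all multiplicities equal to $1$ we write $\wa(Y)$.

Let $X_p$ be the blow up of $\PP^N$ at the points, with hyperplane class $H$ and exceptional classes $E_i$. We also denote the class $dH-\sum m_iE_i$ by $(d;m_1,\dots,m_n)$, and call $d$ its degree. Since $H$ is big, $\wa(\ell,p)$ is the least real $t$ for which
$$D_t=tH-\ell_1E_1-\cdots-\ell_nE_n$$
is pseudoeffective on $X_p$. The set of $p$ for which a given integral class is effective is closed in $U$. Hence on each irreducible subvariety of $U$ the function $\wa(\ell,\cdot)$ has a maximum, which it takes at very general points.

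\subsection{Applications}

Take $N=3$ and $n=9$. Let $W$ be the group generated by the permutations of the $m_i$ and by the Cremona involution
$$s(d;m_1,\dots,m_9)=(d+k;m_1+k,\dots,m_4+k,m_5,\dots,m_9),$$
where $k=2d-m_1-m_2-m_3-m_4$.

\begin{thm}\label{cone}
Let $p$ consist of nine very general points of $\PP^3$. A real class $D=(d;m_1,\dots,m_9)$ is pseudoeffective on $X_p$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $9d\ge2\sum m_i$ and $2d^2-\sum m_i^2+(4d-\sum m_i)^2\ge0$;
\item[(b)] every class $(d';m'_1,\dots,m'_9)$ in the orbit $WD$ has $d'\ge\max(0,m'_1,\dots,m'_9)$.
\end{itemize}
If $4d\le\sum m_i$, then (a) implies (b).
\end{thm}

Thus the cone is circular in the half space $4d\le\sum m_i$. For the Waldschmidt constants computed in that half space we can say exactly when general points behave like very general ones.

\begin{thm}\label{space}
Let $\ell_1,\dots,\ell_9$ be positive integers with $(\sum\ell_i)^2\ge8\sum\ell_i^2$, and put
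$$\Delta=18\sum\ell_i^2-2\Big(\sum\ell_i\Big)^2,\qquad a=\frac{4\sum\ell_i+\sqrt\Delta}{18}.$$
\begin{itemize}
\item[(a)] For nine very general points of $\PP^3$ we have $\wa(\ell,p)=a$.
\item[(b)] If $\Delta$ is a square, then $\wa(\ell,p)=a$ on a nonempty Zariski open subset of $U$.
\item[(c)] If $\Delta$ is not a square, there are irreducible hypersurfaces $Z_j\subset U$ and numbers $a_1<a_2<\cdots$ tending to $a$ such that $\wa(\ell,p)=a_j$ for very general $p\in Z_j$. In particular, $\wa(\ell,\cdot)$ takes infinitely many values on every nonempty Zariski open subset of $U$.
\end{itemize}
\end{thm}

For example, $\ell=(2,2,1,\dots,1)$ falls under (c), with $a=(22+\sqrt7)/9$.

For reduced points in the plane, let $\mathcal A_r$ be the set of numbers $\wa(Y)$, where $Y$ runs over all sets of $r$ distinct points of $\PP^2$. Given $A\subset\RR$, put $A^{(0)}=A$ and let $A^{(k+1)}$ be the set of limit points of $A^{(k)}$.

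\begin{thm}\label{plane}
The number $(51+\sqrt{21})/10$ lies in $\mathcal A_{31}^{(4)}$, and $\mathcal A_r^{(4)}$ is nonempty for all sufficiently large $r$. Thus for $r=31$ and for all large $r$, the set $\mathcal A_r$ has infinitely many limit points.
\end{thm}

Let us compare these results with earlier ones. Bae \cite{Bae} proved that Waldschmidt constants take finitely many values in families of at most eight points of the plane. For Seshadri constants in a family of polarized surfaces, Oguiso \cite{O} showed that there is at most one limit point; by Theorem \ref{plane}, Waldschmidt constants behave differently. The gap between general and very general points is familiar from Chudnovsky's conjecture, which was proved for very general points in \cite{FMX}, while the results of \cite{BGHN} for general points needed further arguments.

Linear systems through at most eight points of $\PP^3$ were determined in \cite{DL}, and the cones of divisors for eight points in \cite{SX}. Nine points with small multiplicities are treated in \cite{BDP}. Cremona reduction and the removal of quadrics are standard in this subject (see also \cite{LU}), and we claim no novelty for Lemma \ref{effective}. The additional content of Theorem \ref{cone} is the description of the closed cone, with its circular part.

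The closest work is Lesieutre's \cite{L}. He found an $\RR$-divisor on the blow up of $\PP^2$ at ten points which is nef for very general points, but not on a countable union of hypersurfaces. Pan and Shen \cite{PS} adapted this to volumes of $\RR$-divisors. We borrow Lesieutre's idea of moving a root by the powers of a hyperbolic isometry. In those examples the irrational multiplicities are part of the data. Ours are integers, and an irrational class appears because a rational line meets a circular cone, as in Cutkosky's example \cite{C}. We do not decide whether the Waldschmidt constant of {\it reduced\/} points is constant on a Zariski open set, since the configurations in Theorem \ref{plane} are special.

\section{Main Results}

Subsection \ref{roots} treats the cases $(N,n)=(2,10)$ and $(N,n)=(3,9)$ together, and produces the candidate values. Subsection \ref{appl} realizes them and proves the three theorems above.

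\subsection{Roots and thresholds}\label{roots}

Let $\Lambda$ be the lattice with orthogonal basis $H,E_1,\dots,E_n$, where $(H,H)=N-1$ and $(E_i,E_i)=-1$. We write $v^2$ for $(v,v)$. Put
$$Q=3H-\sum E_i\quad(N=2),\qquad Q=2H-\sum E_i\quad(N=3).$$
In both cases $Q^2=-1$, so $\Lambda=M\oplus\ZZ Q$, where $M=Q^\perp$ has signature $(1,n-1)$. The orthogonal projection to $M_\RR$ is $D\mapsto D^\flat=D+(D,Q)Q$. The vector $h=H^\flat$ has positive square, and we let
$$P=\{v\in M_\RR : v^2\ge0,\ (v,h)\ge0\}.$$
This cone is self-dual, and $(v,H)=(v,h)>0$ for nonzero $v\in P$. Let $G$ be the group of isometries of $M$ preserving $P$.

A {\it root\/} is a vector $\beta\in M$ with $\beta^2=-2$. Its reflection lies in $G$. The projection to $\beta^\perp$ is the average of this reflection and the identity, so it preserves $P$ and the interior of $P$.

Fix $\ell$. For a set $R$ of pairwise orthogonal roots, with rational span $\QQ R$, let $\pi_R$ be the projection to $R^\perp$, and put $u_R(t)=\pi_R(D_t^\flat)$. Then
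\begin{equation}\label{quad}
u_R(t)^2=D_t^2+(D_t,Q)^2+\frac12\sum_{\beta\in R}(D_t,\beta)^2.
\end{equation}
The line $u_R(t)$ has direction $\pi_Rh$, which is interior to $P$. So the quadratic (\ref{quad}) has real zeros $d'_R\le d_R$. The vector $u_R(t)$ lies in $P$ exactly for $t\ge d_R$, in the interior of $P$ exactly for $t>d_R$, and in $-P$ exactly for $t\le d'_R$. In particular $d_R\le d_\emptyset$.

We call $R$ {\it admissible\/} if $(D_{d_R},Q)\le0$, and every $\beta\in R$ has positive degree and satisfies $(D_{d_R},\beta)<0$.

\begin{lem}\label{value}
Let $R$ be admissible and let $p\in U$.
\begin{itemize}
\item[(a)] If $Q$, the elements of $R$ and the elements of $P\cap R^\perp$ are pseudoeffective on $X_p$, then $\wa(\ell,p)\le d_R$.
\item[(b)] If $(F,v)\ge0$ for all effective divisors $F$ on $X_p$ and all $v\in P\cap R^\perp$, then $\wa(\ell,p)\ge d_R$.
\end{itemize}
\end{lem}

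\begin{proof}
Write $d=d_R$. Part (a) follows from the identity
\begin{equation}\label{decomp}
D_d=u_R(d)-(D_d,Q)\,Q-\frac12\sum_{\beta\in R}(D_d,\beta)\,\beta .
\end{equation}
For (b), take $v=u_R(d)$ if this is nonzero, and $v=\pi_Rh$ otherwise. Then $(D_t,v)=(u_R(t),v)=(t-d)(H,v)$, which is negative for $t<d$.
\end{proof}

We will verify these hypotheses by placing the points on an elliptic curve. The next lemma is standard for anticanonical surfaces (compare \cite{H}).

\begin{lem}\label{anti}
Let $S$ be a smooth rational surface with $K_S^2=-1$, and let $C\in|-K_S|$ be a smooth elliptic curve. Let $J$ be the kernel of the restriction $K_S^\perp\to\Pic^0(C)$.
\begin{itemize}
\item[(a)] A real class $v$ in the closed positive cone of $S$ which is orthogonal to $K_S$ and to $J$ is nef.
\item[(b)] If $\beta\in J$ and $\beta^2=-2$, then $\beta$ or $-\beta$ is effective.
\end{itemize}
\end{lem}

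\begin{proof}
(a) Suppose $v\cdot F<0$ for an irreducible curve $F$. Then $F\ne C$, and $F^2<0$ by the Hodge index theorem. By adjunction, either $F\cdot C=0$, or $F\cdot C=1$ and $F^2=-1$. In the first case $F$ misses $C$, so $F\in J$ and $v\cdot F=0$. In the second case $F+C$ is effective of square zero, so $v\cdot F=v\cdot(F+C)\ge0$. Both cases are contradictory.

(b) Suppose neither is effective. Then $\beta+K_S=\beta-C$ is not effective, so $h^2(-\beta)=0$. As $\chi(-\beta)=0$, we get $h^1(\beta-C)=h^1(-\beta)=0$. A nowhere vanishing section of $\mathcal O_C(\beta)$ therefore lifts to $S$, which is a contradiction.
\end{proof}

\begin{lem}\label{config}
Let $R$ be admissible, and suppose that $\QQ R$ contains no root $E_i-E_j$. Then there is a $p\in U$, lying on an elliptic normal curve $C\subset\PP^N$, such that the restriction $M\to\Pic^0(C)$ has kernel $M\cap\QQ R$ and the hypothesis of Lemma \ref{value}(b) holds. If $N=2$, the hypothesis of Lemma \ref{value}(a) holds too.
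\end{lem}

\begin{proof}
If $N=2$, let $\Lambda'=\Lambda$. If $N=3$, let $\Lambda'$ be the Picard lattice of a blow up of $\PP^1\times\PP^1$ at nine points, with rulings $A$ and $B$, and embed $\Lambda$ in it isometrically by $H=A+B$. In both cases $Q$ is the anticanonical class, and $\Lambda'=M'\oplus\ZZ Q$, where $M'$ is the orthogonal complement of $Q$ in $\Lambda'$.

Fix an elliptic curve $C$. Since $\Pic^0(C)$ has infinite rank, there is a homomorphism $M'\to\Pic^0(C)$ with kernel $M'\cap\QQ R$. Extend it to $\varphi:\Lambda'\to\Pic(C)$ by sending $Q$ to a class of degree $-1$. Then $\deg\varphi(F)=(F,Q)$ for all $F$. Thus $\varphi(E_i)$ is the class of a point $p_i$, and these points are distinct by hypothesis.

If $N=2$, embed $C$ as a cubic by $\varphi(H)$. If $N=3$, the classes $\varphi(A)$ and $\varphi(B)$ are distinct and have degree $2$. They embed $C$ as a curve of type $(2,2)$ on $\PP^1\times\PP^1$, which we view as a quadric in $\PP^3$. Let $S$ be the blow up of the plane, or of the quadric, at the points $p_i$. Restriction to the proper transform of $C$ is $\varphi$, so every $v\in P\cap R^\perp$ is nef on $S$ by Lemma \ref{anti}(a).

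If $N=2$, then $S=X_p$. The class $Q$ is effective, and so are the elements of $R$, by Lemma \ref{anti}(b) and the positivity of their degrees. This gives both hypotheses.

If $N=3$, then $S$ is a divisor of class $Q$ on $X_p$. Write an effective divisor on $X_p$ as $F=F'+kS$, where $F'$ is effective and does not contain $S$. Then $(F,v)=(F',v)=F'|_S\cdot v\ge0$.
\end{proof}

We now study how the numbers $d_R$ accumulate. Let $\Pi_R$ be the span of the vectors $u_R(t)$, a subspace of $M_\RR$ defined over $\QQ$. The number $d_R$ is irrational if and only if $\Pi_R$ is a plane with no nonzero rational isotropic vector. In that case we call $\Pi_R$ {\it anisotropic}. Its two isotropic rays in $P$ are then spanned by $u_R(d_R)$ and $-u_R(d'_R)$.

A root $\gamma\in R^\perp$ {\it separates\/} $\Pi_R$ if it is positive on one of these rays and negative on the other. Equivalently, $(D_{d_R},\gamma)$ and $(D_{d'_R},\gamma)$ are nonzero and have the same sign.

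We say that $R$ has {\it depth at least\/} $k$ if there are roots $\gamma_1,\dots,\gamma_k$, orthogonal to $R$ and to each other, such that for $1\le i\le k$ the space $\Pi_{R\cup\{\gamma_1,\dots,\gamma_{i-1}\}}$ is anisotropic and is separated by $\gamma_i$.

\begin{thm}\label{accum}
Let $R$ be admissible of depth at least $k\ge1$, with $\gamma_1,\dots,\gamma_k$ as above, and let $G_0\subset G$ be a subgroup of finite index. Then there is a sequence of pairwise nonproportional roots $\beta_j\in R^\perp\cap(\pm G_0\gamma_1)$ such that:
\begin{itemize}
\item[(a)] each $R_j=R\cup\{\beta_j\}$ is admissible and has depth at least $k-1$;
\item[(b)] $d_{R_j}<d_R$ and $d_{R_j}\to d_R$;
\item[(c)] a vector outside $\QQ R$ lies in $\QQ R_j$ for at most one $j$.
\end{itemize}
\end{thm}

\begin{proof}
Write $d=d_R$, $d'=d'_R$, $\Pi=\Pi_R$, $u=u_R(d)$ and $u'=-u_R(d')$. After changing the sign of $\gamma_1$ we have $(u,\gamma_1)<0<(u',\gamma_1)$.

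By Pell's equation, the indefinite anisotropic lattice $\Pi\cap M$ has an isometry $g$ with $gu=\lambda u$ and $gu'=\lambda^{-1}u'$ for some $\lambda>1$. Extend $g$ by the identity on $\Pi^\perp$. It preserves $P$ and the lattice $M_0=(\Pi\cap M)\oplus(\Pi^\perp\cap M)$. It therefore permutes the finitely many lattices between $M_0$ and its dual, one of which is $M$. Replacing $g$ by a power, we may assume $g\in G_0$. Note that $g$ fixes each element of $R$.

Put $\beta_j=g^j\gamma_1$. Then
$$(u,\beta_j)=\lambda^{-j}(u,\gamma_1),\qquad (u',\beta_j)=\lambda^{j}(u',\gamma_1),$$
so the $\beta_j$ are pairwise nonproportional. If $v\in\QQ R_j$ and $v\notin\QQ R$, then $\pi_Rv$ is a nonzero multiple of $\beta_j$. This proves (c).

Since $\pi_Rh=(u+u')/(d-d')$, the numbers $(H,\beta_j)=(\pi_Rh,\beta_j)$ tend to $+\infty$. Discarding finitely many terms, we may assume they are all positive.

The vector $u_{R_j}(d)$ is the projection of $u$ to $\beta_j^\perp$. It lies in $P$ and has square $(u,\beta_j)^2/2>0$. Hence $d'_{R_j}\le d_{R_j}<d$. Factoring the quadratic (\ref{quad}) gives
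$$(d-d_{R_j})^2\le(d-d_{R_j})(d-d'_{R_j})=\frac{(u,\beta_j)^2}{2(\pi_{R_j}h)^2}\le\frac{(u,\beta_j)^2}{2h^2}\longrightarrow0,$$
which proves (b).

For $v=Q$ and for $v\in R_j$, the function $(D_t,v)$ is strictly increasing in $t$ and is nonpositive at $t=d$. It is therefore negative at $d_{R_j}$, so $R_j$ is admissible. Finally, $g^j$ preserves $\Pi$ and $P$, and thus carries $\Pi_{R\cup\{\gamma_1,\dots,\gamma_i\}}$ to $\Pi_{R\cup\{g^j\gamma_1,\dots,g^j\gamma_i\}}$. The roots $g^j\gamma_2,\dots,g^j\gamma_k$ now show that $R_j$ has depth at least $k-1$.
\end{proof}

\subsection{Applications}\label{appl}

Until the proof of Theorem \ref{plane} we take $(N,n)=(3,9)$. The involution $s$ is the reflection in the root $\rho=H-E_1-E_2-E_3-E_4$, and the transpositions are the reflections in the roots $E_i-E_j$. So $W$ fixes $Q$ and is a subgroup of $G$. Since $s(E_4-E_5)=H-E_1-E_2-E_3-E_5$, all the roots $E_i-E_j$ lie in $W\rho$.

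We recall how $W$ acts on configurations (see \cite{DO}, \cite{LU}). Let $V\subset U$ be the open set where $p_1,\dots,p_4$ span $\PP^3$ and the other points lie on none of the four planes they determine. For $p\in V$, take coordinates in which $p_1,\dots,p_5$ is the standard frame. Keeping $p_1,\dots,p_4$ and applying $(x_i)\mapsto(x_i^{-1})$ to the other points defines an involution $\sigma$ of $V$. The threefolds $X_p$ and $X_{\sigma p}$ are isomorphic in codimension one, and
$$h^0(X_p,D)=h^0(X_{\sigma p},sD)$$
for every $D\in\Lambda$. Permutations act in the obvious way. It follows that the set of classes which are effective for every $p$ is invariant under $W$. These are also exactly the effective classes for very general $p$.

Call a class {\it reduced\/} if $m_1\ge\cdots\ge m_9$ and $2d\ge m_1+m_2+m_3+m_4$.

\begin{lem}\label{weyl}
\begin{itemize}
\item[(a)] Every $v\in P\cap M$ has a reduced class in its $W$-orbit.
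\item[(b)] A reduced class in $M_\RR$ has $d\ge\max(0,m_1)$. If its square is zero, it is a multiple of $Q+E_9$.
\item[(c)] The group $W$ has finite index in $G$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The degrees in the orbit are nonnegative integers. Take an element of least degree and sort its multiplicities. The result is reduced, since otherwise $s$ would lower the degree.

(b) A class is reduced when it pairs nonnegatively with $\rho,E_1-E_2,\dots,E_8-E_9$. These roots form a basis of $M_\RR$. Up to positive factors, the dual basis consists of the projections $\omega^\flat$ of the nine classes
$$H,\quad H-2E_1,\quad H-E_1-E_2,\quad 3H-2(E_1+E_2+E_3),$$
$$2H-E_1-\cdots-E_k\quad(4\le k\le8).$$
Each projection has $d>0$ and $d\ge m_1$. Their squares are $18$, $2$, $4$, $42$ and $(8-k)(9-k)$. So all of them are interior to $P$, except the last, which is the isotropic vector $Q+E_9$. This gives (b).

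(c) All pairings between these nine vectors are positive, apart from $(Q+E_9)^2$. Hence only finitely many reduced vectors of $M$ have square $h^2=18$. By (a), the orbit $Gh$ is a finite union of $W$-orbits. The stabilizer of $h$ in $G$ is finite, since $h^\perp$ is negative definite.
\end{proof}

\begin{lem}\label{effective}
A reduced class $D\in\Lambda$ with $d\ge\max(0,m_1)$ is effective for every $p$.
\end{lem}

\begin{proof}
If $m_4\le0$, take $d$ times a plane through $p_1,p_2,p_3$. Now assume $m_4>0$.

If $d=m_1$, then $d\ge m_2+m_3+m_4$. Take $m_4$ times a cubic cone with vertex $p_1$ through the other eight points. Add $m_2-m_4$ planes through $p_1$ and $p_2$, then $m_3-m_4$ planes through $p_1$ and $p_3$, and enough planes through $p_1$ to reach degree $d$.

If $d>m_1$, then $D-Q$ satisfies the hypotheses. Since $Q$ is effective, we conclude by induction on $d$.
\end{proof}

\begin{lem}\label{hyper}
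Let $\beta\in W\rho$ have positive degree. Suppose $p\in U$ lies on an elliptic normal quartic $C$, and that the kernel of $M\to\Pic^0(C)$ is $\ZZ\beta$. Then $p$ lies on an irreducible hypersurface $Z\subset U$ at every point of which $\beta$ is effective.
\end{lem}

\begin{proof}
Consider first any configuration in $V$ lying on an elliptic normal quartic $C$, with restriction map $\varphi:\Lambda\to\Pic(C)$. For $1\le i\le4$, the plane $x_i=0$ cuts out on $C$ three of the points $p_1,\dots,p_4$ and a residual point $q_i$, of class $\varphi(sE_i)$. The $q_i$ are distinct, because $q_i-q_j\sim p_i-p_j$. Also $q_i\ne p_i$, because $p_i$ is not on that plane.

After removing $2(p_1+\cdots+p_4)$, the four cubic monomials defining the Cremona map cut out the divisors $p_i+\sum_{j\ne i}q_j$. Evaluation at the $q_i$ shows that the corresponding sections are independent, so they form a basis of $H^0(C,\varphi(sH))$. The transformed configuration therefore lies again on an elliptic normal quartic, with restriction map $\varphi\circ s$.

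Now write $\rho=t_k\cdots t_1\beta$, where each $t_i$ is $s$ or a permutation. Apply the corresponding maps to $p$ one at a time, stopping as soon as four of the points are coplanar. Before we stop, the configuration is in $V$, so the next step is defined. After $i$ steps the restriction map on $M$ has kernel $\ZZ\,t_i\cdots t_1\beta$. Four points of an elliptic normal quartic are coplanar exactly when the corresponding root $H-E_a-E_b-E_c-E_e$ is in the kernel. So we stop at some $i\le k$, and then
$$t_i\cdots t_1\beta=\pm(H-E_a-E_b-E_c-E_e).$$

The composite of the $i$ steps is an isomorphism from a neighborhood of $p$ onto an open subset of $U$. Pull back the hypersurface on which those four points are coplanar, and let $Z$ be the closure of a component through $p$. One of $\pm\beta$ is effective on a dense subset of $Z$, hence on all of $Z$. It must be $\beta$, since effective classes have nonnegative degree.
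\end{proof}

With these lemmas in hand we turn to the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{cone}]
Condition (a) says that $D^\flat\in P$. Let $D$ be effective for very general $p$, and so for all $p$. Apply Lemma \ref{config} to $R=\emptyset$, which is admissible for $\ell=(1,\dots,1)$. We get $(D^\flat,v)\ge0$ for all $v\in P$, so $D^\flat\in P$. Condition (b) holds because all classes in $WD$ are effective. Both conditions define closed convex cones, so they hold for all pseudoeffective classes.

Conversely, the cone defined by (a) and (b) has nonempty interior, so its rational points are dense in it. It thus suffices to treat an integral class $D$ satisfying (a) and (b). By Lemma \ref{weyl}(a), some $wD^\flat$ is reduced. Adding a multiple of $Q$ does not affect this, so $wD$ is reduced. By (b) and Lemma \ref{effective}, $wD$ is effective, and hence so is $D$.

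Finally, Lemma \ref{weyl}(a, b) and Lemma \ref{effective} show that all classes in $P\cap M$ are effective. So $P$ consists of pseudoeffective classes, for every $p$. If $D$ satisfies (a) and $(D,Q)=4d-\sum m_i\le0$, then $D=D^\flat-(D,Q)Q$ is pseudoeffective, and therefore satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
By (\ref{quad}),
$$u_\emptyset(t)^2=18t^2-8t\sum\ell_i+\Big(\sum\ell_i\Big)^2-\sum\ell_i^2,$$
so $d_\emptyset=a$. The hypothesis on $\ell$ is equivalent to $4a\le\sum\ell_i$, which says that $\emptyset$ is admissible. Part (a) now follows from Theorem \ref{cone}.

Consider (b). The vector $u=u_\emptyset(a)\in P$ is rational and isotropic, possibly zero. By Lemma \ref{weyl}, it is a multiple of $v=w^{-1}(Q+E_9)$ for some $w\in W$. For $p$ in a nonempty open set $U_0$, the nine points lie on a smooth quadric, and on this quadric there is a smooth curve of type $(2,2)$ through $p_1,\dots,p_8$ which misses $p_9$. On the proper transform $S$ of the quadric, this curve has class $(Q+E_9)|_S$ and square zero, so it is nef. As at the end of the proof of Lemma \ref{config}, we get $(F,Q+E_9)\ge0$ for all effective $F$ and all $p\in U_0$.

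Pull back $U_0$ by the birational self-map of $U$ attached to a word for $w$. This gives a nonempty open set on which $(F,v)\ge0$ for all effective $F$. Since $(D_t,v)=(t-a)(H,v)$, we have $\wa(\ell,p)\ge a$ there. The reverse inequality holds everywhere by (a).

Consider (c). Here $\Pi_\emptyset$ is anisotropic. Since $\Delta\ne0$, there are indices with $\ell_i\ne\ell_k$. The root $\gamma=E_i-E_k$ has $(D_t,\gamma)=\ell_i-\ell_k$ for all $t$, so it separates $\Pi_\emptyset$. Apply Theorem \ref{accum} with $R=\emptyset$ and $G_0=W$. We obtain roots $\beta_j\in W\rho$ such that each $\{\beta_j\}$ is admissible. After passing to a subsequence, the numbers $a_j=d_{\{\beta_j\}}$ increase strictly to $a$.

The only roots in $\QQ\beta_j$ are $\pm\beta_j$, which have nonzero degree. So Lemmas \ref{config} and \ref{value}(b) give a configuration on an elliptic normal quartic, with kernel $\ZZ\beta_j$, at which $\wa\ge a_j$. Let $Z_j$ be a hypersurface through it given by Lemma \ref{hyper}. By Lemma \ref{value}(a) we have $\wa\le a_j$ on all of $Z_j$. Thus $a_j$ is the maximum of $\wa$ on $Z_j$, and is its very general value there. In particular the $Z_j$ are distinct, so a nonempty open set meets all but finitely many of them.
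\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We first treat ten fat points. Take $(N,n)=(2,10)$ and $\ell=(1,1,1,2,\dots,2)$, and write $x=t-6$. Then $u_\emptyset(t)^2=10x^2+18x+6$, so
$$d_\emptyset=\frac{51+\sqrt{21}}{10},\qquad -(D_{d_\emptyset},Q)=17-3d_\emptyset>\frac3{10}.$$
Thus $\emptyset$ is admissible. Consider the pairwise orthogonal roots
$$\gamma_1=H-E_4-E_5-E_6,\quad\gamma_2=E_1-E_7,\quad\gamma_3=E_2-E_8,\quad\gamma_4=E_3-E_9.$$
We have $(D_t,\gamma_1)=x$, and $(D_t,\gamma_i)=-1$ for $i\ge2$. For $R=\{\gamma_1,\dots,\gamma_i\}$ with $i=0,1,2,3$, the quadratics (\ref{quad}) are
$$10x^2+18x+6,\quad\tfrac{21}2x^2+18x+6,\quad\tfrac{21}2x^2+18x+\tfrac{13}2,\quad\tfrac{21}2x^2+18x+7.$$
Their discriminants are $84$, $72$, $51$ and $30$, so the four planes are anisotropic. Both zeros of the first quadratic are negative, so $\gamma_1$ separates the first plane. Each later root separates its plane because $(D_t,\gamma_i)$ is a nonzero constant. Hence $\emptyset$ has depth at least $4$.

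Call $R$ {\it good\/} if it is admissible and $\QQ R$ contains none of the finitely many roots $E_i-E_j$ and $H-E_i-E_j-E_k$. Let $A$ be the set of numbers $d_R$ with $R$ good. By Theorem \ref{accum} and induction on $k$, a good $R$ of depth at least $k$ has $d_R\in A^{(k)}$. In particular $d_\emptyset\in A^{(4)}$.

Next we show $A\subset\mathcal A_{31}$. For good $R$, Lemmas \ref{config} and \ref{value} give ten points on a smooth cubic $C$, no three of them collinear, with $\wa(\ell,p)=d_R$. Take $p_1,p_2,p_3$ as coordinate points, and let $\psi:\PP^2\to\PP^2$ square the coordinates. The preimage $Y$ of the ten points consists of $3+7\cdot4=31$ points.

A curve of degree $e$ with multiplicities at least $k\ell$ at $p$ pulls back to a curve of degree $2e$ with multiplicity at least $2k$ on $Y$. Conversely, let $F$ be a form of degree $e$ with multiplicity at least $k$ on $Y$. The product of the four forms $F(\pm x_0,\pm x_1,x_2)$ is the pullback of a form of degree $2e$. This form has multiplicity at least $2k$ at $p_1,p_2,p_3$ and at least $4k$ at the other seven points. Hence $\wa(Y)=d_R$, which proves the statement for $r=31$.

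Finally let $r$ be large, and define $j$ by $31j^2\le r<31(j+1)^2$. Then $r-31j^2\le62j+30\le\lfloor j/7\rfloor^2$. It suffices to show $jd_R\in\mathcal A_r$ for every good $R$.

Choose a point $q\in\psi^{-1}(C)\setminus Y$, and new coordinates with $q=(1:0:0)$. Let $G_1,G_2$ be general forms of degree $\lfloor j/7\rfloor$. With general forms $F_i$ of suitable degrees,
$$f=(F_0:G_1^7F_1:G_2^7F_2)$$
is a finite endomorphism of $\PP^2$ given by forms of degree $j$. After composing with a general projective transformation fixing $q$, we may assume that $f$ is \'etale over $Y$. Let $Y'$ consist of $f^{-1}(Y)$ together with $r-31j^2$ of the points where $G_1=G_2=0$. It has $r$ points.

A curve of degree $e$ with multiplicity at least $k$ on $f^{-1}(Y)$ pushes forward to a curve of degree $je$ with multiplicity at least $j^2k$ on $Y$. So $\wa(Y')\ge jd_R$.

For the reverse inequality, let $t>d_R$ be rational. Since $d_R\le d_\emptyset$, the coefficient of $Q$ in (\ref{decomp}) exceeds $3/10$, so $D_t-\frac3{10}Q$ is big. Hence there is a $\QQ$-divisor $B\ge\frac3{10}C$ on $\PP^2$, of degree $t$, with multiplicities at least $\ell$ at $p$. The divisor $\frac12f^*\psi^*B$ has degree $jt$ and multiplicity at least $1$ on $f^{-1}(Y)$. At the points where $G_1=G_2=0$ its multiplicity is at least $7\cdot\frac3{20}>1$. Thus $\wa(Y')\le jt$, and letting $t$ tend to $d_R$ gives $\wa(Y')=jd_R$.
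\end{proof}

\end{document}
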